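\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\negl}{\mathrm{negl}}

\begin{document}
\title{Optimal Sampling Kernels for Nonlinear Estimation of Finite Rate of Innovation Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite rate of innovation (FRI) signal in white noise of level $\sigma^2$ is observed through $N$ sampling kernels. We determine the least mean-squared error (MSE) over all kernels and all estimators, including the leading constant, in two weak-noise settings. For independent frames from any smooth $K$-parameter model, we give a single-letter formula at every rate above $K$ samples per frame. For a sparse stream of $L$ smooth pulses with random off-grid delays in a window of length $T$, the optimal MSE is $(1+o(1))\sigma^2L\,\Psi((N-2L)/T)$, where $\Psi$ is an explicit water-filling function of the pulse spectrum. This holds when $N$ exceeds the sharp threshold $2L(1+\log(T/L)/\log Q)$, where $Q$ is the signal-to-noise ratio per pulse after sampling. Below the threshold, every system is polynomially worse. Both optima are attained by suitably colored random kernels and least squares. The Karhunen--Lo\`eve kernels, which are optimal for linear reconstruction, can lose an unbounded factor.
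\end{abstract}

\section{Introduction}

A sampling device replaces an analog signal by finitely many linear measurements, and all later processing is limited by how these were chosen. For FRI signals the noise-free theory is well understood: a stream of $L$ pulses can be recovered from about $2L$ samples \cite{VMB,DVB,TEF}. In noise, two systems with the same number of samples can have errors that differ by orders of magnitude. One then wants to know which $N$ kernels are best, and what error they give.

Ben-Haim, Michaeli and Eldar \cite{BME} posed this problem. They showed that the continuous-time Cram\'er--Rao bound (CRB) for a signal with $K$ parameters is $K\sigma^2$, and that finitely many samples generally fall short of it. To choose the kernels, they placed a prior on the parameters and restricted the reconstruction to be linear. The answer is then the Karhunen--Lo\`eve transform (KLT), whose kernels they proposed to use with nonlinear algorithms as well. The problem without the linearity restriction was left open.

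Related work mostly evaluates particular kernels. Random projections fold noise into the samples \cite{AE}. Their effect on the CRB was studied in \cite{RVM} and computed exactly in \cite{PPSCH}, and the CRB for sparse vectors on a grid is attainable with Gaussian matrices \cite{BKT}. Kernels have also been optimized numerically \cite{Ibr,MZE}. Results valid for all linear measurements have mainly located thresholds. Wu and Verd\'u \cite{WV} found the rate above which the ratio of MSE to noise variance stays bounded, for scalar memoryless sources with noise added after the measurements. For vectors with a known random support, optimality of Haar-type frames was conjectured in \cite{HGMZ}. To our knowledge, the optimal error of a nonlinear FRI system has not been determined before.

In this paper we determine it, for a general class of FRI signals and for the pulse stream of \cite{BME}. The lower bounds apply to all estimators, biased or not. They rest on the fact that estimating one part of the signal uses up sampling dimensions, which are then unavailable to the other parts. The upper bounds show that random kernels with a designed covariance use the remaining dimensions without loss.

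Sections~\ref{se:def} and~\ref{se:types} define the problem and the two models, and Section~\ref{se:sum} summarizes the results. Section~\ref{se:math} contains two general lemmas. Independent frames are treated in Section~\ref{se:frames} and pulse streams in Section~\ref{se:pulses}. Section~\ref{se:app} describes the optimal kernels for time-delay estimation.

\section{Definitions}\label{se:def}

\subsection{Notation}
Signals lie in a real separable Hilbert space $H$ with norm $\|\cdot\|$. The adjoint is $A^*$, and $\preceq$ is the positive semidefinite order. The letter $C$ denotes a constant that may change from line to line. We use the standard bounds
\begin{equation}\label{eq:chi}
\Pr\{\chi^2_N\le uN\}\le(eu)^{N/2},\qquad \Pr\{\chi^2_N>2N+3u\}\le e^{-u}.
\end{equation}
We also use the fact that the singular values of an $n\times k$ standard Gaussian matrix, $k\le n$, lie in $\sqrt n\pm(\sqrt k+u)$ except with probability $2e^{-u^2/2}$ \cite{DS}.

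\subsection{Setting}
A random signal $x$ is corrupted by independent unit white Gaussian noise $\xi$, giving $y=x+\sigma\xi$. The samples are $\langle y,s_n\rangle$, $n=1,\dots,N$, with kernels $s_n\in H$ chosen in advance. As in the design problem of \cite{BME}, sampling adds no further noise. The samples are therefore equivalent to $Py$, where $P$ is the orthogonal projection onto the span of the kernels. Our object of study is
\[
D^*(N)=\inf_{\operatorname{rank}P\le N}\ \inf_{\hat x}\ \E\|\hat x(Py)-x\|^2,
\]
where $\hat x$ ranges over all measurable functions.

\section{Types of FRI Signals}\label{se:types}

\subsection{Independent Frames}
Let $\Theta\subset\RR^K$ be compact. Let $h$ be a $C^1$ map from a neighborhood of $\Theta$ into $H$, which on $\Theta$ is injective and has injective derivative. Let $\pi$ be a density on $\RR^K$, supported in $\Theta$, with finite Fisher information. The signal consists of $M$ frames,
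\[
x=(h(\theta_1),\dots,h(\theta_M))\in H^M,\qquad \theta_l\ \text{i.i.d.}\sim\pi .
\]
A frame may, for example, be a companded subspace signal, or contain several separated pulses with unknown delays and nonzero amplitudes. Kernels may extend over many frames. The optimal MSE per frame at $r$ samples per frame is
\[
D(r,\sigma)=\inf_M M^{-1}D^*(\lfloor rM\rfloor).
\]

\subsection{Pulse Streams}
Let $g$ be a real Schwartz function with $\int g^2=1$, and let $g_t\in H=L_2[0,T]$ be its $T$-periodization, delayed by $t$. The signal is
\begin{equation}\label{eq:stream}
x=\sum_{l=1}^L a_l\,g_{t_l}.
\end{equation}
All parameters are independent. The delays are uniform on $[0,T]$, so no separation is imposed. The amplitudes have a fixed density with finite Fisher information and finite moments of all orders, for example a Gaussian. Such a density is bounded. Put
\[
p=\min\{N/T,1\},\qquad Q=p/\sigma^2 .
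\]
Up to constants, $Q$ is the signal-to-noise ratio (SNR) of one pulse after sampling. We fix $c\in(0,1)$ and let $T\to\infty$ with
\begin{equation}\label{eq:regime}
T^c\le L\le T^{1-c},\qquad N\ge L,\qquad T^c\le Q\le T^{1/c}.
\end{equation}
Finally, let $\hat g(f)=\int g(t)e^{-2\pi ift}dt$, let $f_0^2=\int f^2|\hat g|^2$ be the squared RMS bandwidth, and define the probability densities
\[
\varphi_0(f)=|\hat g(f)|^2,\qquad \varphi_1(f)=f^2|\hat g(f)|^2/f_0^2 .
\]

\section{Summary of Main Results}\label{se:sum}

For independent frames, Theorem~\ref{th:frames} shows that $D(r,\sigma)/\sigma^2$ has a limit as $\sigma\to0$, for every $r>K$. The limit is given by an optimization over operators on a single frame.

For pulse streams the optimization is explicit. Define
\begin{equation}\label{eq:Psi}
\Psi(q)=\inf\Big\{\frac1{\int w\varphi_0}+\frac1{\int w\varphi_1}\ :\ 0\le w(f)\le1,\ \int w\le q\Big\},
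\qquad N_*=2L\Big(1+\frac{\log(T/L)}{\log Q}\Big).
\end{equation}
Theorem~\ref{th:pulses} states that $D^*(N)\sim\sigma^2L\,\Psi((N-2L)/T)$ above the threshold $N_*$, and that the MSE is polynomially larger below it. Thus the $2L$ samples required by the noise-free theory are an overhead, and accuracy is set by the surplus $N-2L$.

Both results are asymptotic in the SNR. We do not determine the optimal MSE at a fixed noise level, or its value below $N_*$. Our estimator is global least squares, for which we claim no efficient implementation.

\section{Mathematical Prerequisites}\label{se:math}

\subsection{A Conservation Law for Sampling Dimensions}
The first lemma combines the van Trees inequality \cite{GL} with a trace identity of the kind used for multiuser receivers in \cite{VAT}.

Let $x=\sum_{l=1}^Mh_l(\theta_l)$ with $\theta_l\in\RR^K$, and give the estimator side information $\tilde\theta=(\tilde\theta_l)$. Assume that the pairs $(\theta_l,\tilde\theta_l)$ are independent of each other and of $\xi$. Assume also that the law of $\theta_l$ given $\tilde\theta_l$ has a finite Fisher information matrix $J_l$. The $C^1$ map $h_l$ may depend on $\tilde\theta_l$. In our applications $h_l(\theta_l)$ and the derivative $V_l=\partial h_l/\partial\theta_l$ have moments of all orders. Put $\bar V_l=\E[V_l\mid\tilde\theta_l]$, and choose matrices $\Lambda_l$, depending only on $\tilde\theta_l$, with
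\begin{equation}\label{eq:Lambda}
\Lambda_l\succeq\sigma^2J_l+\E\big[(V_l-\bar V_l)^*P(V_l-\bar V_l)\mid\tilde\theta_l\big].
\end{equation}
Write $\bar V=[\bar V_1,\dots,\bar V_M]$, $\Lambda=\bigoplus_l\Lambda_l$ and $B=(\bar V^*P\bar V+\Lambda)^{-1}$. Let $B_l$ be the $l$th diagonal block of $B$.

\begin{lemma}\label{le:cons}
Every estimator satisfies
\begin{equation}\label{eq:vt}
\E\|\hat x-x\|^2\ge\sigma^2\,\E\Tr(\bar VB\bar V^*).
\end{equation}
There are random operators $0\preceq W_l\preceq P$ and $W_*\succeq0$, with $W_l$ independent of $(\theta_l,\tilde\theta_l)$, such that for every $l$
\begin{gather}
B_l=(\bar V_l^*W_l\bar V_l+\Lambda_l)^{-1},\qquad W_*=W_l-W_l\bar V_lB_l\bar V_l^*W_l,\label{eq:loo}\\
\Tr W_*+\sum_{l=1}^M\big(K-\Tr\Lambda_lB_l\big)=\operatorname{rank}P.\label{eq:cons}
\end{gather}
\end{lemma}

\begin{proof}
Condition on $\tilde\theta$, and let $s$ be the gradient in $\theta$ of the joint log-density of $(Py,\theta)$. Its covariance is $\sigma^{-2}\E[V^*PV\mid\tilde\theta]+\bigoplus_lJ_l$. By independence and \eqref{eq:Lambda}, this is at most $\sigma^{-2}B^{-1}$. Integration by parts, as in \cite{GL}, gives $\E[(\hat x-x)s^*\mid\tilde\theta]=\bar V$. Expanding $\E\|\hat x-x-\sigma^2\bar VBs\|^2\ge0$ proves \eqref{eq:vt}.

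Define
\[
W_l=P\Big(I+\sum_{j\ne l}P\bar V_j\Lambda_j^{-1}\bar V_j^*P\Big)^{-1}P,
\]
and define $W_*$ in the same way with the sum over all $j$. The Schur complement and Woodbury formulas give \eqref{eq:loo}, and also $W_*=P-P\bar VB\bar V^*P$. Taking the trace of the last identity gives \eqref{eq:cons}.
\end{proof}

\subsection{Realizing a Fractional Sampler}
Let $U:\RR^K\to H$ be an isometry, which will describe a tangent space of the model. For a trace-class operator $0\preceq W\preceq I$ with $U^*WU$ invertible, define
\begin{align*}
\cC(W,U)&=\Tr(U^*WU)^{-1},\\
\cR(W,U)&=K+\Tr\big(W-WU(U^*WU)^{-1}U^*W\big)\\
&=\Tr W+\Tr\big((U^*WU)^{-1}U^*(W-W^2)U\big).
\end{align*}
Note that $\Tr W\le\cR\le\Tr W+K$. If $W$ is a projection, then $\sigma^2\cC$ is the sampled CRB of \cite{BME}, and $\cR$ is the number of samples. A general $W$ is not a sampler. The next lemma shows that about $\cR$ true samples perform as well as it does.

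\begin{lemma}\label{le:round}
Let $W\succeq0$ have finite rank and norm less than $1$, and put $\Gamma=W(I-W)^{-1}$. Draw $N$ independent centered Gaussian kernels with covariance $\Gamma$, and let $P$ project onto their span. There is an absolute constant $C_0$ such that, for every $U$ and every $d\ge\cR(W,U)$,
\[
N\ge d+C_0\sqrt{d\log(d+1)}\quad\Longrightarrow\quad \E\,(U^*PU)^{-1}\preceq(U^*WU)^{-1}.
\]
\end{lemma}

The proof, in Appendix~\ref{ap:round}, uses leave-one-out estimates familiar from randomized linear algebra \cite{DR,HMT}. What matters here is that the kernels do not depend on $U$.

\section{Optimal Sampling of Independent Frames}\label{se:frames}

Let $U_\theta$ be an isometry onto the range of the derivative of $h$ at $\theta$. Write $\cC(W)=\E\,\cC(W,U_\theta)$ and $\cR(W)=\E\,\cR(W,U_\theta)$, where $\theta\sim\pi$. Define
\[
\zeta(r)=\inf\Big\{\sum_i\lambda_i\cC(W_i)\ :\ \sum_i\lambda_i\cR(W_i)\le r\Big\}.
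\]
The infimum is over finite convex combinations of trace-class operators $0\preceq W_i\preceq I$ on $H$ with $\cC(W_i)<\infty$.

\begin{theorem}\label{th:frames}
For every $r>K$, the number $\zeta(r)$ is finite and
\[
\lim_{\sigma\to0}\frac{D(r,\sigma)}{\sigma^2}=\zeta(r).
\]
\end{theorem}

Projections $W$ correspond to sampling each frame separately. Other operators are realized by kernels that mix many frames, so that each frame is disturbed by noise folded in from the others. For example, if $\dim H=n$, then $W=wI$ gives $\zeta(r)\le K(n-K)/(r-K)$ for $K<r\le n$. This is the loss factor of white random projections \cite{PPSCH}. The theorem says that coloring the kernels, and time sharing between colorings, exhausts all possible improvements.

\begin{proof}
Choose a compact neighborhood $\Theta'$ of $\Theta$ on which $h$ is still injective with injective derivative. There $h$ is bi-Lipschitz, and its normalized secants form a precompact set. Hence some finite-rank projection $\Pi$ satisfies $\|\Pi z\|\ge\|z\|/2$ for all secants and tangent vectors $z$. Small multiples of $\Pi$ show that $\zeta$ is finite on $(K,\infty)$. It is convex and nonincreasing, and hence continuous there.

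\emph{Lower bound.} By convexity there is $\mu\ge0$ with $\cC(W)+\mu\cR(W)\ge\zeta(r)+\mu r$ for all $W$. Fix $\mu'>\mu$.

Reveal $\tilde\theta_l=\theta_l+\sqrt\sigma Z_l$, with $Z_l$ standard Gaussian. Define $\Lambda_l$ as the right side of \eqref{eq:Lambda} with $P$ replaced by $I$. The mean of $J_l$ is the Fisher information of $\pi$ plus $\sigma^{-1}I$, and $V_l$ is a uniformly continuous function of $\theta_l$. Hence $\Lambda_l\to0$ and $\bar V_l\to V_l$ in probability as $\sigma\to0$.

Consider one frame and drop its index. For a deterministic finite-rank operator $0\preceq W\preceq I$ on $H$, put $B=(\bar V^*W\bar V+\Lambda)^{-1}$ and
\[
F_\sigma(W)=\E\Big\{\Tr(\bar VB\bar V^*)+\mu'\Big[K-\Tr\Lambda B+\Tr(W-W\bar VB\bar V^*W)\Big]\Big\}.
\]
Apply Lemma~\ref{le:cons} and compress $W_l$ to the $l$th frame. Since the frames are orthogonal, the right side of \eqref{eq:vt} is a sum of $M$ terms of the first kind in $F_\sigma$. By \eqref{eq:loo} and \eqref{eq:cons}, the $M$ square brackets add up to $\operatorname{rank}P\le rM$. As $W_l$ is independent of frame $l$, we obtain, uniformly in $M$ and $P$,
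\[
D(r,\sigma)/\sigma^2+\mu'r\ge\inf_WF_\sigma(W).
\]

Take $\sigma_j\to0$ and operators $W^j$ with $F_{\sigma_j}(W^j)$ bounded. The square bracket is at least $\Tr W^j$, so these traces are bounded. Along a subsequence, $W^j$ converges weakly to a trace-class $W$, while $\bar V\to V$ and $\Lambda\to0$ almost surely. Then $B^{-1}\to V^*WV$. Where this limit is singular, $\Tr(\bar VB\bar V^*)\to\infty$. Elsewhere $\Tr\Lambda B\to0$, and the positive operators $W^j-W^j\bar VB\bar V^*W^j$ converge weakly to $W-WV(V^*WV)^{-1}V^*W$. The trace is weakly lower semicontinuous on positive operators, so Fatou's lemma gives
\[
\liminf_jF_{\sigma_j}(W^j)\ge\cC(W)+\mu'\cR(W)\ge\zeta(r)+\mu r.
\]
Letting $\mu'\downarrow\mu$ proves the lower bound.

\emph{Upper bound.} Fix $\delta>0$, and choose a combination with rate strictly below $r$ and cost below $\zeta(r)+\delta$. Replace each $W_i$ by $(1-2\delta')\Pi_nW_i\Pi_n+\delta'\Pi$, where $\Pi_n\uparrow I$ are finite-rank projections. By dominated convergence, both strict inequalities survive if $\delta'$ is small and then $n$ is large.

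Assign $W_i$ to a fraction $\lambda_i+o(1)$ of the $M$ frames. Let $W$ and $U$ be the direct sums over the frames, and draw $N=\lfloor rM\rfloor$ kernels as in Lemma~\ref{le:round}. Both $\cC$ and $\cR$ are additive over direct sums. By the law of large numbers, the lemma applies with probability tending to one as $M\to\infty$, and then $\E[\cC(P,U)\mid\theta]\le\cC(W,U)$.

To cover the remaining event, note that the law of $P$ is unchanged when $\Gamma$ is rescaled. For a large constant $\tau$, the operator $\Gamma(\tau I+\Gamma)^{-1}\succeq W/\tau$ has trace at most $(r-K)M/2$. Applying the lemma to it gives $\E[\cC(P,U)\mid\theta]\le\tau\,\cC(W,U)\le CM$ for every $\theta$. We can therefore fix $M$ such that
\[
\E\,\cC(P,U)\le M(\zeta(r)+2\delta),\qquad N\ge MK+4 .
\]

Let $\hat x$ minimize $\|P(y-x')\|$ over $x'\in h(\Theta')^M$. We claim that $\Pr\{\|\hat x-x\|>\sigma u\}=O(u^{-3})$ as $u\to\infty$, uniformly in $\sigma$. Let $A$ map a signal to its $N$ samples. Except with probability $O(u^{-3})$, both $\|A\|$ and $\|P\xi\|$ are at most $C\log u$. Since $\|P(\hat x-x)\|\le2\sigma\|P\xi\|$, a large error then produces a point $x''$ in a $\sigma$-net of $h(\Theta')^M$ with
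\[
\|x''-x\|\ge\sigma u/2,\qquad\|A(x''-x)\|\le C\sigma\log^2u .
\]
The net can be chosen to have $O((2^ju)^{MK})$ points at distance of order $2^j\sigma u$ from $x$. Since $\Gamma^{1/2}$ is bounded below on secants, \eqref{eq:chi} shows that each of them satisfies the second inequality with probability at most $(C\log^2u/2^ju)^N$. Summing over $j$ proves the claim.

The claim and the normal equations give $(\hat x-x)/\sigma\to U(U^*PU)^{-1}U^*P\xi$ in probability, with uniformly integrable squared norms. Hence $\sigma^{-2}\E\|\hat x-x\|^2\to\E\,\cC(P,U)$. Some realization of the kernels is at least as good as the average.
\end{proof}

\section{Optimal Sampling of Pulse Streams}\label{se:pulses}

The stream \eqref{eq:stream} has no frame structure. Its pulses can collide or be arbitrarily weak, and their number grows as the noise decreases. Its optimal MSE nevertheless has a closed form.

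\begin{theorem}\label{th:pulses}
Fix $\eps\in(0,1)$, and let $T\to\infty$ subject to \eqref{eq:regime}.
\begin{enumerate}
\item If $N\ge(1+\eps)N_*$, then
\begin{equation}\label{eq:main}
D^*(N)=(1+o(1))\,\sigma^2L\,\Psi\Big(\frac{N-2L}{T}\Big),
\end{equation}
which is of order $L/Q$.
\item If $N\le(1-\eps)N_*$, then $D^*(N)\ge T^{\eps c/50}\,L/Q$ for all large $T$.
\end{enumerate}
\end{theorem}

The two terms of $\Psi$ are the errors due to amplitudes and to delays. As $q\to\infty$ each tends to $1$, and we recover the continuous-time bound $2L\sigma^2$ of \cite{BME}. Directly from \eqref{eq:Psi}, $\Psi$ is nonincreasing, $q\Psi(q)$ is nondecreasing, and $\Psi(q)$ is of order $1/\min\{q,1\}$.

The threshold comes from counting information. Each pulse needs $\log(T/L)$ nats to be located roughly, and $\frac12\log Q$ nats for each of its two parameters. A sample supplies at most about $\frac12\log Q$ nats. Counts of this type are standard for support recovery on a grid \cite{Wai}.

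We prove the two lower bounds here. The upper bound in \eqref{eq:main} is proved in Appendix~\ref{ap:ach}.

\subsection{Preliminaries}
A quantity is \emph{negligible}, written $\negl$, if it is $O(T^{-A})$ for every $A$. An event is \emph{overwhelming} if its complement has negligible probability. Since $g$ is Schwartz, a pulse is negligible at any distance $T^{\Omega(1)}$ from its center. We divide the circle $[0,T]$ into $\lceil T\rceil$ equal \emph{cells}.

Put $\kappa=\eps c/50$ and $R=T^\kappa$. Call pulse $l$ \emph{good} if $|a_l|\ge T^{-\kappa}$ and all other delays are more than $6R$ away from $t_l$. A pulse fails to be good with probability $O(T^{-\kappa})$, and changing one pulse changes the number of good pulses by at most five. By McDiarmid's inequality, all but $CLT^{-\kappa}$ pulses are good with overwhelming probability.

Let $\rho$ be the autocorrelation of $g$. Then $1-\rho(\nu)^2\ge C^{-1}\min\{\nu^2,1\}$ and $(1-\rho(\nu))^2\le C\min\{\nu^2,1\}$. For $|\nu|\le R$ and $|a|,|a'|\le T$, the squared distance between $a'g_{t+\nu}$ and $ag_t$ is $(a'-a\rho)^2+a^2(1-\rho^2)+\negl$. Therefore
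\begin{equation}\label{eq:two}
(a'-a)^2+a^2\min\{\nu^2,1\}\le C\|a'g_{t+\nu}-ag_t\|^2+\negl .
\end{equation}

\subsection{The Lower Bound in Part 1}
Fix $P$ and $\hat x$. We may assume that the MSE is at most $CL/Q=C\sigma^2L/p$, since otherwise there is nothing to prove.

Put $\varsigma=Q^{-1/4}$. Reveal $\tilde a_l=a_l+\varsigma Z_l$ and $\tilde t_l=t_l+\varsigma Z_l'\bmod T$, with independent standard Gaussians $Z_l,Z'_l$. Then $\tilde t_l$ is uniform and independent of $(a_l,Z_l,Z_l')$. We apply Lemma~\ref{le:cons} to the parameters $(a_l,-\varsigma Z_l')$. Let $\bar g$ be the convolution of $g$ with the $N(0,\varsigma^2)$ density, and let $\bar a_l=\E[a_l\mid\tilde a_l]$. Then
\[
\bar V_l=[\,\bar g_{\tilde t_l},\ -\bar a_l\,\bar g'_{\tilde t_l}\,],
\]
and the two columns are orthogonal.

Let $e_k$ be the orthonormal Fourier basis. If $\phi$ is a pulse, $t$ is uniform, and $A$ is an operator independent of $t$, then
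\begin{equation}\label{eq:avg}
\E\langle\phi_t,A\phi_t\rangle=\frac1T\sum_k|\hat\phi(k/T)|^2\,\E\langle e_k,Ae_k\rangle .
\end{equation}
The columns of $V_l-\bar V_l$ are translates by $\tilde t_l$ of random pulses whose Fourier transforms have mean square at most $C\varsigma^2/(1+f^2)$. Take $\Lambda_l$ to be the right side of \eqref{eq:Lambda} plus $\sigma^2I$. Then $B\preceq\sigma^{-2}I$, and \eqref{eq:avg} with $A=P$ gives
\begin{equation}\label{eq:Lam}
\E\Tr\Lambda_l\le C(\sigma^2\varsigma^{-2}+p\,\varsigma^2)\le CpQ^{-1/2}.
\end{equation}

Let $\cG_l$ be the event that $|\bar a_l|\ge Q^{-1/8}$ and that $\tilde t_l$ is more than $T^{c/2}$ away from all other $\tilde t_j$. Its probability tends to one. Such pulses are nearly orthogonal to all others:
\[
\bar V^*\bar V\succeq\bigoplus_l1_{\cG_l}\bar V_l^*\bar V_l-\negl\cdot(1+\max_l\bar a_l^2)\,I .
\]
So \eqref{eq:vt} and exchangeability give
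\begin{equation}\label{eq:one}
\E\|\hat x-x\|^2\ge\sigma^2L\,\E\big[1_{\cG_1}\Tr(\bar V_1^*\bar V_1B_1)\big]-\negl .
\end{equation}

On $\cG_1$ we have $\bar V_1^*\bar V_1\succeq C^{-1}Q^{-1/4}I$. Our assumption on the MSE thus gives $\E[1_{\cG_1}\Tr B_1]\le CQ^{1/4}/p$. Together with \eqref{eq:Lam}, this shows that $\Tr\Lambda_1B_1\to0$ in probability. Since $0\le\Tr\Lambda_1B_1\le2$, its mean tends to zero too. By \eqref{eq:loo}, $\Tr W_1\le\Tr W_*+2$, so the conservation law \eqref{eq:cons} yields
\begin{equation}\label{eq:budget}
\E\Tr W_1\le N-2L+o(L).
\end{equation}

Let $u_0,u_1$ be the normalized columns of $\bar V_1$. A positive definite matrix satisfies $(X^{-1})_{jj}\ge1/X_{jj}$. Hence, on $\cG_1$,
\[
\Tr(\bar V_1^*\bar V_1B_1)\ge\frac1{b_0}+\frac1{b_1},\qquad b_j=\langle u_j,W_1u_j\rangle+CQ^{1/4}\Tr\Lambda_1 .
\]
By Cauchy--Schwarz, $\E[1_{\cG_1}/b_j]\ge\Pr(\cG_1)^2/\E b_j$. Put $w_k=\E\langle e_k,W_1e_k\rangle\in[0,1]$. Since $W_1$ is independent of $\tilde t_1$, we can evaluate $\E b_j$ by \eqref{eq:avg} and \eqref{eq:Lam}. This gives
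\begin{equation}\label{eq:lb}
\E\|\hat x-x\|^2\ge(1-o(1))\,\sigma^2L\sum_{j=0,1}\Big(\frac1T\sum_kw_k\varphi_j(k/T)+CpQ^{-1/4}\Big)^{-1}-\negl .
\end{equation}

Let $w$ be the step function equal to $w_k$ on $|f-k/T|<1/2T$. Each parenthesis in \eqref{eq:lb} equals $\int w\varphi_j+o(p)$. It is also at least $p/C$, by our assumption on the MSE, so the term $o(p)$ is a relative error. By \eqref{eq:budget}, $\int w\le(1+o(1))(N-2L)/T$. The definition of $\Psi$ and the monotonicity of $q\Psi(q)$ now give the lower bound in \eqref{eq:main}. \hfill$\square$

\subsection{Proof of Part 2}
Here $L\le N\le CL$. The covariance operator of $x$ has norm at most $CL/T$, and $L/(\sigma^2T)\le Q$. Writing $\theta_l=(a_l,t_l)$, and using independence and the Gaussian entropy bound, we get
\begin{equation}\label{eq:cap}
L\,I(\theta_1;\hat x)\le I(x;Py)\le\tfrac N2\log(1+CQ).
\end{equation}

Suppose that $\E\|\hat x-x\|^2\le T^\kappa L/Q$. Put $\gamma=T^{2\kappa}/Q$, and for $z\in H$ define
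\[
\mathcal A(z)=\Big\{(a,t):\ T^{-\kappa}\le|a|\le T^\kappa,\ \int_{t-R}^{t+R}(z-ag_t)^2\le\gamma\Big\}.
\]
The intervals around good pulses are disjoint. By Markov's inequality, the expected number of them on which $\int(\hat x-x)^2>\gamma/4$ is at most $4LT^{-\kappa}$. Hence $\Pr\{\theta_1\in\mathcal A(\hat x)\}\to1$.

Now let $\theta'$ be a copy of $\theta_1$ that is independent of $\hat x$. If two points of $\mathcal A(z)$ have delays in the same cell, then their pulses are at squared distance at most $5\gamma$. By \eqref{eq:two}, their amplitudes differ by $O(\sqrt\gamma)$ and their delays by $O(T^\kappa\sqrt\gamma)$. Each cell thus contributes prior probability at most $CT^\kappa\gamma/T$.

If a cell contributes at all, then $z$ has energy at least $T^{-2\kappa}/4$ within distance $R$ of it. So at most $CT^{3\kappa}\|z\|^2$ cells contribute. Since $\E\|\hat x\|^2\le CL$,
\[
\Pr\{\theta'\in\mathcal A(\hat x)\}\le CT^{6\kappa}L/(QT).
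\]
The data processing inequality, applied to this event, gives
\[
I(\theta_1;\hat x)\ge(1-o(1))\big(\log(T/L)+\log Q-6\kappa\log T\big).
\]
Since $\log(T/L)+\log Q\ge2c\log T$, comparison with \eqref{eq:cap} yields $N\ge(1-3\kappa/c-o(1))N_*$. This contradicts $N\le(1-\eps)N_*$. \hfill$\square$

\section{Application: Time-Delay Estimation}\label{se:app}

The kernels of Appendix~\ref{ap:ach} are random mixtures of exponentials. Their power spectrum is $w/(1-w)$, where $w$ is a smoothed solution of \eqref{eq:Psi} with a small floor added. In contrast, the KLT of \cite{BME} selects the $N$ frequencies at which $|\hat g|$ is largest.

\begin{corollary}
Let the assumptions of Theorem~\ref{th:pulses}, part 1, hold.
\begin{enumerate}
\item The infimum in \eqref{eq:Psi} is attained. For some $\alpha,\beta>0$ and $\mu\ge0$, a minimizer equals $1$ where $|\hat g(f)|^2(\alpha+\beta f^2)>\mu$, and equals $0$ where the reverse strict inequality holds.
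\item If $g$ is a Gaussian pulse and $N/T\to0$, then
\[
D^*(N)=(1+o(1))\,2\sqrt{2\pi e}\;\sigma^2f_0T\,\frac{L}{N-2L}.
\]
This value is approached by kernels concentrated near the frequencies $\pm f_0$.
\item If $|\hat g|$ is strictly decreasing in $|f|$ and $N\le T$, then every estimator based on the KLT kernels has MSE at least $C^{-1}\min\{(T/N)^2,Q^{1/4}\}\,D^*(N)$.
\end{enumerate}
\end{corollary}

\begin{proof}
1) A minimizer $w$ exists by weak-$*$ compactness. By first-order optimality, it maximizes the integral against $\varphi_0/(\int w\varphi_0)^2+\varphi_1/(\int w\varphi_1)^2$ over the feasible set. Such a maximizer has the stated form.

2) Here $\varphi_0$ is the $N(0,f_0^2)$ density. The sum $\varphi_0+\varphi_1$ is largest at $\pm f_0$, where both terms equal $1/(\sqrt{2\pi e}f_0)$. The inequality $1/u+1/v\ge4/(u+v)$ gives $q\Psi(q)\ge2\sqrt{2\pi e}f_0$. The indicator of two intervals of length $q/2$ centered at $\pm f_0$ attains this as $q\to0$.

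3) The KLT kernels are the lowest frequencies, so $W_1\preceq P$ forces $w_k=0$ for $|k|>N$. Since $\varphi_1(f)\le Cf^2$, the parenthesis with $j=1$ in \eqref{eq:lb} is at most $Cp(p^2+Q^{-1/4})$. The derivation of \eqref{eq:lb} did not use the assumed upper bound on the MSE, so it applies here.
\end{proof}

The KLT therefore loses an unbounded factor for such pulses whenever $N/T\to0$. It spends its samples near zero frequency, where the signal is strong but carries little information about the delays.

\section{Conclusion}

We found the optimal MSE of FRI sampling with unrestricted kernels and estimators, for independent frames as the noise vanishes and for sparse pulse streams at polynomial SNR. In both cases the lower bound comes from a conservation law for sampling dimensions, and colored random kernels attain it. For pulse streams, the noise raises the required number of samples from $2L$ to $N_*$, and above this threshold the error is a water-filling function of $N-2L$. It remains open whether this error can be reached in polynomial time at rates near $N_*$.

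\appendices

\section{Proof of Lemma~\ref{le:round}}\label{ap:round}

Let $n=\operatorname{rank}W$. If $N\ge n$, then $P\succeq W$ almost surely and we are done. Otherwise, identify the range of $W$ with $\RR^n$, and write the kernels as the columns of $\Gamma^{1/2}G$, with $G$ an $n\times N$ standard Gaussian matrix. Fix $s>0$, and put $S=\Gamma^{1/2}(I+sUU^*)\Gamma^{1/2}$ and $J_W=U^*WU$. The Woodbury formula gives
\begin{align}
\Tr S(I+S)^{-1}&=\Tr W+\Tr\big((s^{-1}I+J_W)^{-1}U^*(W-W^2)U\big)\le d,\notag\\
U^*\Gamma^{1/2}(I+S)^{-1}\Gamma^{1/2}U&=J_W(I+sJ_W)^{-1}.\label{eq:wood}
\end{align}

Work in an eigenbasis of $S$, with eigenvalues $s_1\ge\dots\ge s_n>0$. Let $\Pi_j$ project onto the first $j$ columns of $S^{1/2}G$. Put $m_j=\E\Tr S(I-\Pi_j)$ and, for $j\ge3$, $t_j=m_{j-1}/(j-2)$. The sequence $t_j$ is nonincreasing.

By sign symmetry, $\E\Pi_j$ is diagonal. Let $z_i\in\RR^j$ be the $i$th row of the first $j$ columns of $G$, and let $M_i=\sum_{k\ne i}s_kz_kz_k^*$. Then
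\[
(\Pi_j)_{ii}=\frac{s_i}{s_i+\tau_i},\qquad\tau_i=\frac1{z_i^*M_i^{-1}z_i}.
\]
By rotation invariance, $\E\tau_i=(j-2)^{-1}\E[1/(M_i^{-1})_{jj}]$. The variable $1/(M_i^{-1})_{jj}$ increases when the $i$th term is restored to $M_i$. It then becomes the squared distance of the $j$th column of $S^{1/2}G$ from the span of the earlier ones, whose mean is $m_{j-1}$. Hence $\E\tau_i\le t_j$, and Jensen's inequality gives
\begin{equation}\label{eq:EPi}
\E\Pi_j\succeq S(t_jI+S)^{-1}.
\end{equation}

We show that $t_N\le1$. Put $k=\lceil d\rceil+1$. For $i>k$ we have $s_i/(1+s_i)\le k/(k+1)$, so $\sum_{i>k}s_i\le(k+1)d$. The proof of \cite[Th.~10.5]{HMT} gives $m_{k+2}\le(k+1)\sum_{i>k}s_i$. Thus $t_{k+3}\le k(k+1)$.

If $t_N>1$, then \eqref{eq:EPi} gives $m_j\le t_jd$ for $3\le j\le N$, and so $t_{j+1}\le t_jk/(j-1)$. For an integer $u$ with $N\ge k+3+2u$, it follows that $t_N\le k(k+1)(1+u/k)^{-u}$. This is at most $1$ for $u=\lceil C\sqrt{k\log(k+1)}\rceil$, which is allowed when $C_0$ is large enough. Hence $t_N\le1$.

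Now \eqref{eq:EPi} implies $\E\,G(G^*SG)^{-1}G^*\succeq(I+S)^{-1}$. Multiply by $U^*\Gamma^{1/2}$ on the left and by its adjoint on the right. With $J=U^*PU$, the left side becomes $\E\,J(I+sJ)^{-1}$, and the right side is \eqref{eq:wood}. Equivalently,
\[
\E\,(s^{-1}I+J)^{-1}\preceq(s^{-1}I+J_W)^{-1}.
\]
Let $s\to\infty$ and use monotone convergence. \hfill$\square$

\section{The Upper Bound in Theorem~\ref{th:pulses}}\label{ap:ach}

Let $\eta$ be a sufficiently small positive multiple of $\kappa$. We write $X\lesssim Y$ if $X\le T^{C\eta}Y+\negl$ for large $T$, with an absolute constant $C$. Such factors will always be outweighed by powers of $T^{-\kappa}$.

\subsection{The Kernels and the Estimator}
Put $q=(N-2L)/T$. Passing to subsequences, we may assume that $q$ has a limit in $[0,\infty]$. If the limit is infinite, we discard kernels until $q$ is a large constant. This does not change $Q$, and it changes $\Psi(q)$ by an arbitrarily small amount. So we may assume that $q$, $p$ and $N/T$ are all of the same order.

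Substitute $w=qv$ in \eqref{eq:Psi}. The function $q\Psi(q)$ is continuous and has a positive limit at $0$. So, given a small $\delta>0$, we can choose a fixed even function $v\in C_c^\infty(\RR)$, $v\ge0$, such that for large $T$
\[
\int v\le1-\delta,\qquad qv\le1-\delta,\qquad\frac1{\int v\varphi_0}+\frac1{\int v\varphi_1}\le(1+C\delta)\,q\Psi(q).
\]
Let $W$ multiply the $k$th Fourier coefficient by $w(k/T)$, where
\[
w=qv+pT^{-2\eta}\,1_{[-T^\eta,T^\eta]} .
\]
Its range $H_0$ has dimension of order $T^{1+\eta}$. On $H_0$, the operator $\Gamma=W(I-W)^{-1}$ lies between $pT^{-2\eta}I$ and $CpI$. The kernels are the columns of $\Gamma^{1/2}G$, with $G$ standard Gaussian. The estimator $\hat x$ minimizes $\|P(y-x')\|$ over the set $\cX$ of sums of $L$ pulses with amplitudes in $[-T^\eta,T^\eta]$.

With overwhelming probability, all $|a_l|\le T^\eta/2$ and all but $CLT^{-\kappa}$ pulses are good. Condition on such a signal. Let $U$ be an isometry onto the span of the functions $g_{t_l},g'_{t_l}$ with $l$ good. The error of the linearized estimator is
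\[
e=\sigma U(U^*PU)^{-1}U^*P\xi .
\]
Since $\Tr W+2L\le N-\delta(N-2L)/2$, Lemma~\ref{le:round} applies. The spanning functions are orthogonal up to negligible terms. The same is true in the inner product defined by the multiplier $v$, because $v$ is even and smooth. Hence
\begin{equation}\label{eq:oracle}
\E\|e\|^2\le\sigma^2\cC(W,U)\le(1+C\delta+o(1))\,\sigma^2L\,\Psi(q).
\end{equation}

Put $\Delta=\hat x-x$. We will show that, with overwhelming probability,
\begin{equation}\label{eq:goal}
\|\Delta-e\|^2\lesssim T^{-\kappa/2}L/Q .
\end{equation}
The exceptional events contribute negligibly to the MSE, since $\|\hat x\|$ and the moments of $\|x\|$ are polynomially bounded. So \eqref{eq:oracle} and \eqref{eq:goal} prove the upper bound on average over $G$, and hence for some $G$.

\subsection{Uniform Estimates}
Let $\cD_j$ be the set of sums of $j$ terms $\alpha g_t+\beta g_t'$ with $|\alpha|,|\beta|\le T$. For $j\le2L$, its elements are within negligible distance of $H_0$. Rounding the parameters to precision $e^{-\log^2T}$ gives a net of negligible precision with at most $\exp(jT^\eta)$ points.

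Put $m=\lceil LT^{-\kappa/2}\rceil$, and let $P_\perp$ be $P$ minus the projection onto the range of $PU$. With overwhelming probability,
\begin{align}
\|Pz\|^2&\lesssim p\|z\|^2&&(z\in\cD_{2L}),\label{eq:E1}\\
p\|z\|^2&\lesssim\|Pz\|^2&&(z\in\operatorname{range}U+\cD_m),\label{eq:E2}\\
|\langle\xi,Pz\rangle|+|\langle\xi,P_\perp z\rangle|&\lesssim\sqrt L\,\|Pz\|&&(z\in\cD_{2L}),\label{eq:E3}\\
|\langle\xi,P_\perp z\rangle|&\lesssim\sqrt m\,\|P_\perp z\|&&(z\in\cD_m).\label{eq:E4}
\end{align}
To see this, note that the singular values of $G$ are of order $\sqrt{\dim H_0}$ with overwhelming probability. On this event, for all $z\in H_0$,
\begin{equation}\label{eq:equiv}
\|Pz\|^2=T^{O(\eta)}\,\frac pN\,\|G^*\tilde z\|^2,\qquad\text{where }\tilde z=p^{-1/2}\Gamma^{1/2}z\ \text{ and }\ \|\tilde z\|=T^{O(\eta)}\|z\| .
\end{equation}
Now \eqref{eq:E1} follows from \eqref{eq:chi}, $N\ge L$, and a union bound over the net.

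For \eqref{eq:E2}, each net point spans with the range of $U$ a subspace of dimension at most $2L+1\le(1-\eps/4)N$. Projecting it onto $H_0$ causes a negligible error. On the image of this subspace under $z\mapsto\tilde z$, the least singular value of $G^*$ is at least $\sqrt N/C$, except with probability $2e^{-N/C}$. The net has only $e^{o(L)}$ points, so a union bound applies.

Finally, \eqref{eq:E3} and \eqref{eq:E4} follow from Gaussian tail bounds over the nets, conditionally on $G$.

We will also use the following consequence of Cauchy--Schwarz. If the points $\tau_j$ are $\frac12$-separated on the circle, then
\begin{equation}\label{eq:schur}
\Big\|\sum_jb_j\big(1+\operatorname{dist}(\cdot,\tau_j)\big)^{-2}\Big\|^2\le C\sum_jb_j^2 .
\end{equation}

\subsection{Coarse Localization}
Since $x\in\cX$, we have $\|P\Delta\|^2\le2\sigma\langle\xi,P\Delta\rangle$. By \eqref{eq:E3},
\begin{equation}\label{eq:PD}
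\|P\Delta\|^2\lesssim\sigma^2L=pL/Q .
\end{equation}

We build a coarse net of $\cX$. In a cell containing $k$ pulses, round their delays and amplitudes to grids of spacing about $(kQ)^{-1/2}$. The error from this cell is at most $CT^\eta\sqrt{k/Q}$ times the decaying function in \eqref{eq:schur}. So each $x'\in\cX$ has a rounding $x''$ with $\|x'-x''\|^2\lesssim L/Q$.

The cell has $O(T^\eta kQ)$ grid points, and hence at most $(CT^\eta Q)^k$ multisets of $k$ grid points. There are at most $(CT/L)^L$ ways to choose the numbers of pulses in the cells. With $\ell=\log(T/L)+\log Q\ge2c\log T$, the net therefore has at most $\exp(L\ell+2\eta L\log T)$ points.

Suppose that $\|\Delta\|^2>LT^{-5\kappa}$. By \eqref{eq:E1} and \eqref{eq:PD}, the rounding $x''$ of $\hat x$ satisfies
\[
\|x''-x\|^2\ge LT^{-5\kappa}/4,\qquad\|P(x''-x)\|^2\lesssim pL/Q .
\]
For a fixed $x''$, \eqref{eq:equiv} turns this into an event for a $\chi^2_N$ variable, whose probability is at most $(T^{6\kappa}/Q)^{N/2}$ by \eqref{eq:chi}. The hypothesis $N\ge(1+\eps)N_*$ says that $\frac N2\log Q\ge(1+\eps)L\ell$. The union bound over the net is thus at most
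\[
\exp\Big(L\ell\,\big[1+\eta/c-(1+\eps)(1-6\kappa/c)\big]\Big)\le e^{-\eps L\ell/2}.
\]
So, with overwhelming probability,
\begin{equation}\label{eq:coarse}
\|\Delta\|^2\le LT^{-5\kappa}.
\end{equation}

\subsection{Matching the Pulses}
For good $l$, the intervals $I_l=[t_l-3R,t_l+3R]$ are disjoint. By \eqref{eq:coarse}, all but $LT^{-\kappa}$ of them satisfy $\int_{I_l}\Delta^2\le T^{-4\kappa}$. For each such $l$, some delay of $\hat x$ lies within $R$ of $t_l$. Otherwise $\hat x$ would be negligible on $[t_l-R/2,t_l+R/2]$, where $x$ has energy at least $T^{-2\kappa}/2$.

Since $\hat x$ has only $L$ pulses, at most $CLT^{-\kappa}$ of these intervals contain a second delay of $\hat x$. Call the remaining indices \emph{matched}. Let $(\hat a_l,t_l+\nu_l)$ be the pulse of $\hat x$ in $I_l$, and put $\Delta_l=\hat a_lg_{t_l+\nu_l}-a_lg_{t_l}$.

Up to negligible terms, $\Delta_l$ equals $\Delta$ within distance $2R$ of $t_l$ and vanishes elsewhere. Hence
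\[
\|\Delta_l\|\le2T^{-2\kappa},\qquad\sum_{l\text{ matched}}\|\Delta_l\|^2\le\|\Delta\|^2+\negl .
\]
By \eqref{eq:two} and $|a_l|\ge T^{-\kappa}$, we get $|\nu_l|\le CT^{-\kappa}$, $|\hat a_l|\le2|a_l|$ and $|a_l\nu_l|\le C\|\Delta_l\|+\negl$. Taylor's formula gives
\[
\Delta_l=(\hat a_l-a_l)g_{t_l}-\hat a_l\nu_lg'_{t_l}+r_l,\qquad|r_l|\le C|\hat a_l|\nu_l^2\big(1+\operatorname{dist}(\cdot,t_l)\big)^{-2}.
\]
Sum over the matched indices and use \eqref{eq:schur}. We obtain
\[
\Delta=u+b+r,\qquad u\in\operatorname{range}U,\quad b\in\cD_m,\quad r\in\cD_{2L},\quad\|r\|\lesssim T^{-\kappa}\|\Delta\|,
\]
where $b$ collects the unmatched pulses of $x$ and $\hat x$.

Apply \eqref{eq:E2} to $u+b$, and then \eqref{eq:PD} and \eqref{eq:E1}. This gives $\|\Delta\|^2\lesssim L/Q+T^{-2\kappa}\|\Delta\|^2$, and the last term can be absorbed. Consequently
\begin{equation}\label{eq:r}
\|r\|^2\lesssim T^{-2\kappa}L/Q,\qquad\|Pr\|^2\lesssim T^{-2\kappa}\sigma^2L .
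\end{equation}

\subsection{Comparison with the Linearized Estimator}
Write $e=\sum_{l\text{ good}}(\alpha_lg_{t_l}+\beta_lg'_{t_l})$. Given $G$, the coefficients are centered Gaussians, and \eqref{eq:E2} bounds their variances by $T^{C\eta}/Q$. So, with overwhelming probability, $\alpha_l^2+\beta_l^2\lesssim1/Q$ for all $l$. In particular, all coefficients are at most $T^{-3\kappa}$.

Form $x^+\in\cX$ from $x$ by giving each good pulse the amplitude $a_l+\alpha_l$ and the delay $t_l-\beta_l/(a_l+\alpha_l)$. Each delay moves by at most $2T^{-2\kappa}$. By Taylor's formula, \eqref{eq:schur} and \eqref{eq:E1}, we have $x^+=x+e+r^+$, where $r^+\in\cD_{2L}$ also satisfies \eqref{eq:r}.

Put $\Delta'=\Delta-e$, and note that $P(\sigma\xi-e)=\sigma P_\perp\xi$. Since $\hat x$ fits the samples at least as well as $x^+$,
\[
\|\sigma P_\perp\xi-P\Delta'\|^2\le\|\sigma P_\perp\xi-Pr^+\|^2 .
\]
As $P_\perp U=0$, this becomes
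\[
\|P\Delta'\|^2\le2\sigma\langle\xi,P_\perp(b+r-r^+)\rangle+\|Pr^+\|^2 .
\]
Moreover, $\|P_\perp b\|=\|P_\perp(\Delta'-r)\|\le\|P\Delta'\|+\|Pr\|$. Using \eqref{eq:E3}, \eqref{eq:E4} and \eqref{eq:r}, we find
\[
\|P\Delta'\|^2\lesssim\sigma\sqrt m\,\|P\Delta'\|+T^{-\kappa}\sigma^2L,
\]
and hence $\|P\Delta'\|^2\lesssim T^{-\kappa/2}\sigma^2L$. Finally, $\Delta'-r\in\operatorname{range}U+\cD_m$, so \eqref{eq:E2} and \eqref{eq:r} give \eqref{eq:goal}. Since $\delta$ was arbitrary, the proof is complete. \hfill$\square$

\end{document}
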